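\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Koornwinder moments in the fan region]{Positivity of Koornwinder moments in the fan region of the exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newcommand{\SR}{\mathcal S}

\begin{document}

\begin{abstract}
Koornwinder moments at $q=t$ are ratios of determinants of partition functions of the asymmetric exclusion process with open boundaries. Rains conjectured that, after normalization, they have positive coefficients. We treat all partitions and arbitrary fugacity $\xi$ for the process with entry rate $\alpha$, exit rate $\beta$, and no reverse boundary moves. We show that every Koornwinder moment is a polynomial with nonnegative integer coefficients in $\xi$, $q$, $1/\alpha$, $1/\beta$ and $(\alpha+\beta-1)/\alpha\beta$. Hence all of its derivatives in $q$ and $\xi$ are nonnegative throughout the fan region $\alpha+\beta\geq 1-q$, and all of its coefficients in $q$ and $\xi$ are nonnegative when $\alpha+\beta\geq1$. The same conditions are necessary and sufficient for the corresponding total positivity of the Hankel matrix of partition functions. The full conjecture is not settled here.
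\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the asymmetric exclusion process (ASEP), particles on a lattice of $N$ sites jump to vacant neighboring sites, at rate $1$ to the right and rate $q$ to the left. They enter at the left end at rate $\alpha$ and leave at the right end at rate $\beta$. The two reverse boundary moves have rates $\gamma$ and $\delta$. The fugacity partition functions $Z_N(\xi)$ of this model are the moments of a family of rescaled Askey--Wilson polynomials \cite{USW}.

Following a suggestion of Rains, Corteel and Williams \cite{CW} studied the \emph{Koornwinder moments}
\begin{equation}\label{eq:K}
K_\lambda(\xi)=\frac{\det\bigl(Z_{\lambda_i+2m-i-j}(\xi)\bigr)_{i,j=1}^m}{\det\bigl(Z_{2m-i-j}(\xi)\bigr)_{i,j=1}^m},
\end{equation}
where $\lambda=(\lambda_1,\dots,\lambda_m)$ is a partition, possibly with zero parts. They identified $K_{(N-r,0^r)}$ with the partition function of the two-species ASEP. They also recorded Rains' conjecture \cite[Conjecture 4.4]{CW} that every $K_\lambda$, suitably normalized, has positive coefficients in $\alpha,\beta,\gamma,\delta,q$ and $\xi$.

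The conjecture was proved for one row by Corteel, Mandelshtam and Williams \cite{CMW}, and for one column by Cho, Kim and Kim \cite{CKK}. For arbitrary $\lambda$, it was treated at $\xi=q=1$ in \cite{CW}. Cho, Kim, Kim, Lee, Liu and Song \cite{CKKLLS} found the minimal normalization and proved the conjecture at $(\xi,q)=(1,0)$ and $(1,1)$. These results for arbitrary shapes fix both $q$ and $\xi$. We keep both as variables.

Throughout the paper we take $\gamma=\delta=0$, and we write
$$\ba=\frac1\alpha,\qquad \bb=\frac1\beta,\qquad \kappa=\ba+\bb-\ba\bb=\frac{\alpha+\beta-1}{\alpha\beta}.$$
In this setting Rains' conjecture says that $K_\lambda\in\NN[\xi,q,\ba,\bb]$. Let $\SR$ be the larger subsemiring of $\mathbb Z[\xi,q,\ba,\bb]$ generated by $\xi,q,\ba,\bb$ and $\kappa$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\gamma=\delta=0$. For every partition $\lambda$, the Koornwinder moment $K_\lambda(\xi)$ belongs to $\SR$. So does every minor of the Hankel matrix $(Z_{i+j}(\xi))_{i,j\geq0}$.
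\end{theorem}

The parameters with $\alpha+\beta\geq1-q$ form the closed \emph{fan region} of the ASEP. There we obtain a sharp statement.

\begin{theorem}\label{thm:fan}
Let $\gamma=\delta=0$, and fix real numbers $\alpha,\beta>0$ and $q_0\geq0$. The following are equivalent.
\begin{enumerate}
\item $\alpha+\beta\geq1-q_0$.
\item Every minor of $(Z_{i+j}(\xi))_{i,j\geq0}$ has nonnegative coefficients as a polynomial in $\xi$ and $q-q_0$.
\end{enumerate}
When they hold, every $K_\lambda(\xi)$ also has nonnegative coefficients in $\xi$ and $q-q_0$. In particular, if $\alpha+\beta\geq1$, then every $K_\lambda(\xi)$ has nonnegative coefficients in $\xi$ and $q$.
\end{theorem}

These results fall short of Rains' conjecture in two respects: we assume $\gamma=\delta=0$, and we need the extra generator $\kappa$. Theorem \ref{thm:fan} shows that $\kappa$ cannot be removed for the Hankel minors. Outside the fan region, positivity can therefore only come from taking the ratio in \eqref{eq:K}. We also show, in Proposition \ref{prop:nonetwork}, that $\kappa$ cannot be removed by factoring the underlying matrix into elementary bidiagonal matrices, which is the usual source of proofs by nonintersecting paths.

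We pass from a tridiagonal matrix to its moments by the production matrix method; see P\'etr\'eolle, Sokal and Zhu \cite{PSZ}, and \cite{XZ} for a recent application. The step specific to the ASEP is Proposition \ref{prop:principal}, a subtraction-free formula for all contiguous principal minors of the tridiagonal matrix. The leading principal minors are values of Al-Salam--Chihara polynomials, whose coefficients have positive formulas due to Kim \cite{Kim}; see also \cite{CKK}. We need the minors that start at an arbitrary row.

Section \ref{sec:ansatz} sets up the Matrix Ansatz and expresses $K_\lambda$ through partial Motzkin paths. Section \ref{sec:principal} contains the formula for principal minors, and Section \ref{sec:proof} proves the two theorems. Section \ref{sec:network} describes the obstruction to a bidiagonal factorization.

\section{The Matrix Ansatz and partial Motzkin paths}\label{sec:ansatz}

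\subsection{A solution to the Matrix Ansatz}

For $\gamma=\delta=0$, the Matrix Ansatz of Derrida, Evans, Hakim and Pasquier \cite{DEHP} consists of the relations
\begin{equation}\label{eq:ansatz}
DE-qED=D+E,\qquad \langle W|E=\ba\langle W|,\qquad D|V\rangle=\bb|V\rangle .
\end{equation}
We normalize $\langle W|V\rangle=1$ and put $Z_N(\xi)=\langle W|(\xi D+E)^N|V\rangle$. The first relation reduces every word to a linear combination of words $E^iD^j$. Thus $Z_N(\xi)$ is a polynomial in $\xi,q,\ba,\bb$ which does not depend on the choice of solution.

Let $[k]=1+q+\dots+q^{k-1}$, with $[0]=0$. For $k\geq0$ define
\begin{equation}\label{eq:weights}
x_k=[k]+q^k\ba,\qquad y_k=[k]+q^k\bb,\qquad s_k=[k]+q^k(\kappa+q\ba\bb).
\end{equation}
Put $\ell_0=0$ and $\ell_k=[k]s_{k-1}$ for $k\geq1$. The next lemma is, up to a diagonal change of basis, the solution in \cite{USW} at $\gamma=\delta=0$. All matrices are indexed by the nonnegative integers.

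\begin{lemma}\label{lem:solution}
Let $D$ and $E$ have the entries
$$D_{k,k}=y_k,\qquad D_{k,k+1}=1,\qquad E_{k,k}=x_k,\qquad E_{k+1,k}=\ell_{k+1},$$
and zeros elsewhere. Together with $\langle W|=(1,0,0,\dots)$ and $|V\rangle=\langle W|^T$, they satisfy \eqref{eq:ansatz}.
\end{lemma}

\begin{proof}
The boundary relations hold because $x_0=\ba$ and $y_0=\bb$. Both sides of the first relation are tridiagonal. Their off-diagonal entries agree because $x_{k+1}-qx_k=y_{k+1}-qy_k=1$. On the diagonal we need
\begin{equation}\label{eq:diag}
\ell_{k+1}-q\ell_k=x_k+y_k-(1-q)x_ky_k .
\end{equation}
Set $p=1-(1-q)\ba$ and $p'=1-(1-q)\bb$. Then
$$x_k=\frac{1-pq^k}{1-q},\qquad y_k=\frac{1-p'q^k}{1-q},\qquad \ell_k=\frac{(1-q^k)(1-pp'q^{k-1})}{(1-q)^2},$$
and both sides of \eqref{eq:diag} equal $(1-pp'q^{2k})/(1-q)$.
\end{proof}

\subsection{Koornwinder moments as minors}

Conjugating $\xi D+E$ by $\operatorname{diag}(1,\xi,\xi^2,\dots)$ gives the tridiagonal matrix $J$ with
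\begin{equation}\label{eq:J}
J_{k,k+1}=1,\qquad J_{k,k}=b_k:=x_k+\xi y_k,\qquad J_{k+1,k}=\xi\ell_{k+1}.
\end{equation}
Put $Z_{N,r}=(J^N)_{0,r}$ and $\mathbf Z=(Z_{N,r})_{N,r\geq0}$. The matrix $\mathbf Z$ is lower unitriangular, and $Z_{N,0}=Z_N(\xi)$. Its entry $Z_{N,r}$ is the total weight of the partial Motzkin paths from $(0,0)$ to $(N,r)$, where a step from height $i$ to height $j$ has weight $J_{i,j}$. By the main theorem of \cite{CW}, it is the fugacity partition function of the two-species ASEP with $r$ light particles.

We use the following formula of Corteel and Williams.

\begin{theorem}[{\cite[Theorems 4.6 and 5.1]{CW}}]\label{thm:JT}
For every $\lambda=(\lambda_1,\dots,\lambda_m)$,
$$K_\lambda(\xi)=\det\bigl(Z_{\lambda_i+m-i,\,m-j}\bigr)_{i,j=1}^m .$$
\end{theorem}

Reversing the order of both the rows and the columns, we see that $K_\lambda$ is a minor of $\mathbf Z$. In particular it is a polynomial. We use this polynomial to define $K_\lambda$ at parameter values where the denominator of \eqref{eq:K} vanishes.

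\section{A positive formula for the principal minors}\label{sec:principal}

For $0\leq c\leq n$, let $\Delta_{c,n}$ be the minor of $J$ with rows and columns $c,c+1,\dots,n-1$, where $\Delta_{n,n}=1$. Its expansion as a determinant has alternating signs, and the entries $\ell_k$ themselves have a negative coefficient in $q,\ba,\bb$. To remove both kinds of sign, we introduce
$$M_k=\begin{pmatrix}x_k&\ba\\ \xi q^k\bb&\xi y_k\end{pmatrix},\qquad
\Pi_{c,n}=\begin{pmatrix}1&1\end{pmatrix}M_{n-1}M_{n-2}\cdots M_c\begin{pmatrix}1\\0\end{pmatrix}.$$
Here $\Pi_{c,c}=1$.

\begin{proposition}\label{prop:principal}
For $0\leq c\leq n$ we have
\begin{equation}\label{eq:principal}
\Delta_{c,n}=\sum_{j=c}^{n}\xi^{\,j-c}\Biggl(\prod_{i=c}^{j-1}[i]\Biggr)\Pi_{j,n}.
\end{equation}
In particular, $\Delta_{c,n}\in\NN[\xi,q,\ba,\bb]$.
\end{proposition}

\begin{proof}
As before let $p=1-(1-q)\ba$. From \eqref{eq:weights} we get
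$$x_k=\ba+p[k],\qquad s_k=x_k+pq^k\bb=\ba+py_k .$$
For the row vectors $\mathbf e=(1,1)$ and $\mathbf u=(\xi,p)$, it follows that
\begin{align*}
\mathbf eM_k&=(x_k+\xi q^k\bb,\ \ba+\xi y_k)=b_k\mathbf e-[k]\mathbf u,\\
\mathbf uM_k&=\xi\,(x_k+pq^k\bb,\ \ba+py_k)=\xi s_k\mathbf e .
\end{align*}
Hence $\mathbf eM_nM_{n-1}=b_n\mathbf eM_{n-1}-\xi\ell_n\mathbf e$ for $n\geq1$. Therefore
$$\Pi_{c,n+1}=b_n\Pi_{c,n}-\xi\ell_n\Pi_{c,n-1}\qquad(n\geq c+1),$$
with initial values $\Pi_{c,c}=1$ and $\Pi_{c,c+1}=b_c-\xi[c]$.

Take the submatrix of $J$ on $c,\dots,n-1$, and replace its first diagonal entry $b_c$ by $b_c-\xi[c]$. Expansion along the last row shows that its determinant satisfies the same recurrence with the same initial values, so it equals $\Pi_{c,n}$. Linearity in the first row now gives
$$\Delta_{c,n}=\Pi_{c,n}+\xi[c]\,\Delta_{c+1,n}\qquad(c<n).$$
Iterating this identity proves \eqref{eq:principal}. The last assertion holds because every entry of $M_k$ lies in $\NN[\xi,q,\ba,\bb]$.
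\end{proof}

\begin{example}
The minors of size two are
$$\Delta_{c,c+2}=x_cx_{c+1}+\xi\bigl(q^{c+1}\bb x_c+q^c\ba\bb+[c]x_{c+1}\bigr)+\xi^2y_cy_{c+1}.$$
For $c=0$ this is
$$K_{(1,1)}=\ba(1+q\ba)+\xi(1+q)\ba\bb+\xi^2\bb(1+q\bb).$$
\end{example}

\section{The proofs of Theorems \ref{thm:main} and \ref{thm:fan}}\label{sec:proof}

Put
$$\theta=s_0=\kappa+q\ba\bb=\frac{\alpha+\beta-1+q}{\alpha\beta},$$
and let $\SR_0\subseteq\SR$ be the semiring generated by $\xi,q,\ba,\bb$ and $\theta$. Both theorems will follow once we show that the relevant minors lie in $\SR_0$. The three lemmas below are standard steps of the production matrix method, and we include their proofs.

\begin{lemma}\label{lem:J}
Every minor of $J$ lies in $\SR_0$.
\end{lemma}

\begin{proof}
The entries of $J$ lie in $\SR_0$ by \eqref{eq:weights} and \eqref{eq:J}. Consider the minor with rows $i_1<\dots<i_d$ and columns $j_1<\dots<j_d$, and use induction on $d$.

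Suppose that $i_a<j_a$ for some $a$. If $e\leq a\leq f$ and $(e,f)\neq(a,a)$, then $j_f-i_e\geq2$, so $J_{i_e,j_f}=0$. The submatrix is therefore block triangular, with diagonal blocks of sizes $a-1$, $1$ and $d-a$. Its determinant is an entry of $J$ times two smaller minors, so it lies in $\SR_0$. The case $i_a>j_a$ is symmetric.

If $i_a=j_a$ for all $a$, then the submatrix is block diagonal, with one block for each maximal run of consecutive indices. Its determinant is a product of minors $\Delta_{c,n}$, and Proposition \ref{prop:principal} applies.
\end{proof}

\begin{lemma}\label{lem:Z}
Every minor of $\mathbf Z$ lies in $\SR_0$.
\end{lemma}

\begin{proof}
Write $\mathbf Z[I,L]$ for the minor with row set $I$ and column set $L$. We use induction on $\sum_{i\in I}(i+1)$. The empty minor is $1$.

Suppose that $0\in I$. Row $0$ of $\mathbf Z$ is $(1,0,0,\dots)$. So the minor vanishes if $0\notin L$, and otherwise it equals $\mathbf Z[I\setminus\{0\},L\setminus\{0\}]$.

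Suppose that $I$ is nonempty and $0\notin I$. Since $Z_{N,r}=\sum_kZ_{N-1,k}J_{k,r}$, the Cauchy--Binet formula gives the finite sum
$$\mathbf Z[I,L]=\sum_{|L'|=|I|}\mathbf Z[I-1,L']\;J[L',L],$$
where $I-1=\{i-1:i\in I\}$. Each term lies in $\SR_0$, by induction and Lemma \ref{lem:J}.
\end{proof}

\begin{lemma}\label{lem:Hankel}
Every minor of $(Z_{i+j}(\xi))_{i,j\geq0}$ lies in $\SR_0$.
\end{lemma}

\begin{proof}
Let $h_k=\xi^k\ell_1\cdots\ell_k\in\SR_0$ and $H=\operatorname{diag}(h_0,h_1,\dots)$. By \eqref{eq:J} we have $JH=HJ^T$, and hence $(J^j)_{k,0}=h_kZ_{j,k}$. Thus
$$Z_{i+j}(\xi)=\sum_k(J^i)_{0,k}(J^j)_{k,0}=\sum_kZ_{i,k}\,h_k\,Z_{j,k}.$$
The Hankel matrix is therefore $\mathbf ZH\mathbf Z^T$. Now apply the Cauchy--Binet formula and Lemma \ref{lem:Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:JT} and Lemma \ref{lem:Z}, we have $K_\lambda\in\SR_0\subseteq\SR$. Lemma \ref{lem:Hankel} gives the statement about Hankel minors.
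\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fan}]
Assume (1). Then
$$q=q_0+(q-q_0)\qquad\text{and}\qquad\theta=\frac{(\alpha+\beta-1+q_0)+(q-q_0)}{\alpha\beta}$$
have nonnegative coefficients in $q-q_0$. So every element of $\SR_0$ has nonnegative coefficients in $\xi$ and $q-q_0$. This proves (2) and the assertion about $K_\lambda$.

Conversely, $Z_0Z_2-Z_1^2=\xi\ell_1=\xi\theta$. The coefficient of $\xi(q-q_0)^0$ in this minor is $(\alpha+\beta-1+q_0)/\alpha\beta$, so (2) implies (1).
\end{proof}

The same argument applies to the coefficients of the orthogonal polynomials. Let $P_n(x)$ be the rescaled Al-Salam--Chihara polynomials, defined by $P_{-1}=0$, $P_0=1$ and
$$xP_n=P_{n+1}+b_nP_n+\xi\ell_nP_{n-1}.$$
Write $P_n(x)=\sum_k(-1)^{n-k}\nu_{n,k}x^k$. Kim \cite{Kim} conjectured that the minors of $(\nu_{n,k})$ have positive coefficients. We obtain this once $\kappa$ is adjoined.

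\begin{corollary}
Every minor of $(\nu_{n,k})_{n,k\geq0}$ lies in $\SR_0$. In particular, it has nonnegative coefficients in $q$ and $\xi$ whenever $\alpha+\beta\geq1$.
\end{corollary}

\begin{proof}
The recurrence gives $x^N=\sum_rZ_{N,r}P_r(x)$. Hence $((-1)^{n-k}\nu_{n,k})$ is the inverse of $\mathbf Z$. Truncate both unitriangular matrices to a common finite size. By Jacobi's complementary minor identity, the minor of $(\nu_{n,k})$ with rows $I$ and columns $L$ equals $\mathbf Z[L^c,I^c]$. Now use Lemma \ref{lem:Z}.
\end{proof}

\section{An obstruction to bidiagonal factorization}\label{sec:network}

A standard way to prove that a unitriangular matrix has positive minors is to factor it into elementary bidiagonal matrices with positive weights. Such a factorization is a planar network, and the minors count its families of nonintersecting paths \cite{FZ}. No such factorization exists in the variables of Rains' conjecture, even for the first three rows of $\mathbf Z$. Let $e_{i,j}$ denote a matrix unit.

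\begin{proposition}\label{prop:nonetwork}
The matrix $(Z_{N,r})_{N,r=0}^2$ is not a finite product of matrices $I+we_{1,0}$ and $I+we_{2,1}$ with weights $w\in\mathbb R_{\geq0}[\xi,q,\ba,\bb]$.
\end{proposition}

\begin{proof}
From \eqref{eq:J} we compute
\begin{align*}
Z_{1,0}&=\ba+\xi\bb,\\
Z_{2,1}&=1+\xi+(1+q)(\ba+\xi\bb),\\
Z_{2,0}&=\xi\ba+\xi\bb+\ba^2+(1+q)\xi\ba\bb+\xi^2\bb^2 .
\end{align*}
Suppose that a factorization exists. After splitting factors and deleting trivial ones, we may assume that each weight is a positive multiple of a monomial. We call that monomial the \emph{label} of the factor.

The weights of the $e_{1,0}$-factors sum to $Z_{1,0}$, and those of the $e_{2,1}$-factors sum to $Z_{2,1}$. The entry $Z_{2,0}$ is the sum of the products $ww'$ over all pairs in which an $e_{2,1}$-factor of weight $w$ stands to the left of an $e_{1,0}$-factor of weight $w'$.

Consider the $e_{1,0}$-factors labeled $\ba$ or $\xi\bb$, and the $e_{2,1}$-factors labeled $1$ or $\xi$. In each of these four classes the numerical coefficients sum to $1$. These factors account for all terms of $Z_{2,0}$ of total degree one in $\ba,\bb$. Comparing coefficients gives four conditions.
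\begin{itemize}
\item The coefficient of $\ba$ is $0$, so every $\ba$ precedes every $1$.
\item The coefficient of $\xi\bb$ is $1$, so every $1$ precedes every $\xi\bb$.
\item The coefficient of $\xi^2\bb$ is $0$, so every $\xi\bb$ precedes every $\xi$.
\item The coefficient of $\xi\ba$ is $1$, so every $\xi$ precedes every $\ba$.
\end{itemize}
All four classes are nonempty, so these conditions are contradictory.
\end{proof}

\begin{remark}
The obstruction uses that $\xi$ is a variable, so it is consistent with the path models at $\xi=1$ in \cite{CKKLLS}. To deduce Rains' conjecture for $\gamma=\delta=0$ from Theorem \ref{thm:main}, one would have to cancel the negative term of $\kappa$ against other terms. This happens in $K_{(2)}=b_0^2+\xi\theta$, where $b_0^2$ contributes $2\xi\ba\bb$. We do not know how to carry out this cancellation for general $\lambda$.
\end{remark}

\begin{thebibliography}{CKKLLS}

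\bibitem[CKK]{CKK}
Y. Cho, D. Kim and J. S. Kim, \emph{Askey--Wilson polynomials with ASEP parameters}, arXiv:2609.24091.

\bibitem[CKKLLS]{CKKLLS}
Y. Cho, D. Kim, J. S. Kim, H. Lee, J. Liu and M. Song, \emph{An explicit formula for Koornwinder moments and Rains' positivity conjecture}, arXiv:2606.14241.

\bibitem[CMW]{CMW}
S. Corteel, O. Mandelshtam and L. Williams, \emph{Combinatorics of the two-species ASEP and Koornwinder moments}, arXiv:1510.05023.

\bibitem[CW]{CW}
S. Corteel and L. K. Williams, \emph{Macdonald--Koornwinder moments and the two-species exclusion process}, arXiv:1505.00843, corrected version.

\bibitem[DEHP]{DEHP}
B. Derrida, M. R. Evans, V. Hakim and V. Pasquier, \emph{Exact solution of a 1D asymmetric exclusion model using a matrix formulation}, J. Phys. A \textbf{26} (1993), 1493--1517.

\bibitem[FZ]{FZ}
S. Fomin and A. Zelevinsky, \emph{Total positivity: tests and parametrizations}, arXiv:math/9912128.

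\bibitem[Kim]{Kim}
D. Kim, \emph{Combinatorial formulas for the coefficients of the Al-Salam--Chihara polynomials}, arXiv preprint, 2020.

\bibitem[PSZ]{PSZ}
M. P\'etr\'eolle, A. D. Sokal and B.-X. Zhu, \emph{Lattice paths and branched continued fractions: an infinite sequence of generalizations of the Stieltjes--Rogers and Thron--Rogers polynomials, with coefficientwise Hankel-total positivity}, Mem. Amer. Math. Soc. \textbf{291} (2023).

\bibitem[USW]{USW}
M. Uchiyama, T. Sasamoto and M. Wadati, \emph{Asymmetric simple exclusion process with open boundaries and Askey--Wilson polynomials}, J. Phys. A \textbf{37} (2004), 4985--5002.

\bibitem[XZ]{XZ}
C. Xu and J. Zeng, \emph{The $(p,q)$-analogues of bi-Stirling Eulerian polynomials via continued fractions}, arXiv:2609.14386.

\end{thebibliography}

\end{document}
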